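\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Exp}{{\sf E}_\theta}
\newcommand{\Pro}{{\sf P}_\theta}
\newcommand{\bv}{\mathsf{b}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{thm}{Theorem}[section]

\title{A Likelihood Ratio Proof of the Limit Theorems for\\ Computerized Adaptive Testing with Response Revision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In computerized adaptive testing (CAT), the choice of each question depends on the earlier answers. Wang, Fellouris and Chang proposed a CAT, based on the nominal response model, in which these answers may be changed during the test. Using martingale limit theory, they showed that the ability estimator is (i) strongly consistent, however items are selected and revised, and (ii) asymptotically normal when the information per item converges. In this work, we give a short, elementary proof of both statements from the fact that a likelihood ratio has mean one. Expanding its logarithm around the alternative ability gives (i), and expanding it around the true ability gives (ii). No law of large numbers or central limit theorem is invoked. The proof also yields an exponential error bound for every test length, and it allows the limiting information to be random.
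\end{abstract}

\noindent\textit{MSC:} Primary 62L05; secondary 62P15.

\noindent\textit{Keywords:} Computerized Adaptive Testing, Large Sample Theory, Likelihood Ratio, Nominal Response Model, Response Revision, Sequential Design.

\section{Introduction}

An educational test measures an ability, $\theta$, that can be seen only through the answers of the examinee. In Computerized Adaptive Testing (CAT), the estimate of $\theta$ is updated as the test proceeds, and the next item is usually the one with the largest Fisher information at this estimate, following Lord \cite{lord}. The responses are then dependent, so the large sample theory for independent observations does not apply. Consistency and asymptotic normality were established by Ying and Wu \cite{yingwu} for the Rasch model and by Chang and Ying \cite{changying} for the two- and three-parameter logistic models.

Wang, Fellouris and Chang \cite{wfc} treated multiple-choice items through the nominal response model of Bock \cite{bock}, and they let the examinee return to earlier items at any time. Their main result \cite[Theorems 4.1 and 4.2]{wfc} says that the maximizer of a partial likelihood is strongly consistent for all item selection and revision strategies, and asymptotically normal if the information per item converges in probability. In particular, it has the same limiting variance as in a test without revision if the most informative items are selected and revisions are rare. The journal version of this work is \cite{wfc17}, and the design was developed further in \cite{wfc19}; our comparisons refer to the text of \cite{wfc}. The proof there follows the same plan as that in \cite{changying}. One applies a martingale strong law to the score, shows by contradiction that no subsequence of the estimates escapes to infinity, and finishes with a martingale central limit theorem.

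More recently, Li and Zhao \cite{lizhao} and Lee and Li \cite{leeli} obtained limit theorems for a multidimensional ability in a compact parameter space, for finitely many experiments and for binary items, respectively. Kim, Ahn and Min \cite{kim} obtained exponential error rates for binary items using Ville's inequality. These papers do not treat response revision.

Our contribution is a simpler proof of the main result of \cite{wfc}, with no additional assumption. Its starting point is that the partial likelihood ratio has mean one (Proposition \ref{prop}). Consistency then follows from Markov's inequality at the two points $\theta\pm\eps$ (Theorem \ref{LLN}). Normality follows because, at distance of order $n^{-1/2}$ from $\theta$, the same identity determines the limiting moment generating function of the score (Theorem \ref{CLT}). Beyond elementary probability, we use only the continuity theorem of Curtiss \cite{curtiss}: if $\Exp[e^{\lambda Z_n}]\to e^{\lambda^2/2}$ for every real $\lambda$, then $Z_n\to\cN(0,1)$ in distribution.

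The individual ideas are classical. Locating a root of the score by a change of sign goes back to Cram\'er \cite{cramer}, and the use of concavity to avoid global estimates is discussed by Hjort and Pollard \cite{hp}. Our tail estimate is a bound of Chernoff's type \cite{chernoff}. That a nearly quadratic log-likelihood forces a normal limit is a principle of Le Cam, explained by Geyer \cite{geyer}. The closest result of this kind is due to Sweeting \cite{sweeting}, who allows random information but requires it to converge locally uniformly in the parameter. Here, convergence is assumed only under the true ability. We deal with this by normalizing with the information at an early stage of the test, a device familiar from stable limit theory (see \cite[Chapter 3]{hh}).

Section 2 collects the properties of the nominal response model that we need. Section 3 describes the test and contains the proof. Section 4 compares it with the original one.

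\section{Nominal Response Model}

An item with $m\geq2$ categories is described by a vector $\bv=(a_k,c_k)_{1\leq k\leq m}$. As in \cite{wfc}, items come from a compact set $\bB$, and no item in $\bB$ has all its $a_k$'s equal. The normalization $\sum_k a_k=\sum_k c_k=0$ adopted there will play no role. We write $\theta\in\bR$ for the true ability and $x$ for a generic one.

When the available categories form a nonempty set $A\subseteq\{1,\ldots,m\}$, the model assigns to them the probabilities
\[
p_k(x;\bv,A):=\frac{\exp(a_kx+c_k)}{\sum_{h\in A}\exp(a_hx+c_h)},\qquad k\in A.
\]
With $\bar a:=\sum_{h\in A}a_hp_h$, the Fisher information of such a response is
\[
J(x;\bv,A):=\sum_{h\in A}(a_h-\bar a)^2\,p_h\geq0.
\]
Fix $D\geq1$ such that $|a_k-a_h|\leq D$ for all $k,h$ and all items in $\bB$.

\begin{lemma}\label{lem}
For $\bv\in\bB$ and $k\in A$, the function $\ell(x):=\log p_k(x;\bv,A)$ satisfies $\ell''=-J(\cdot\,;\bv,A)$, and $|\ell'|$, $|\ell''|$, $|\ell'''|$ are at most $D^3$ on $\bR$.
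\end{lemma}

\begin{proof}
Since $p_h'=(a_h-\bar a)p_h$ and $\sum_{h\in A}(a_h-\bar a)p_h=0$, we have
\[
\ell'=a_k-\bar a,\qquad \ell''=-\sum_{h\in A}(a_h-\bar a)^2p_h,\qquad \ell'''=-\sum_{h\in A}(a_h-\bar a)^3p_h.
\]
The bounds follow from $|a_h-\bar a|\leq D$.
\end{proof}

When all $m$ categories are available, we write simply $J(x;\bv)$. This function is jointly continuous and positive. Thus, by compactness, for $\eps\geq0$ we can define
\[
J^*(x):=\max_{\bv\in\bB}J(x;\bv)\qquad\text{and}\qquad
J_\eps:=\min_{|x-\theta|\leq\eps,\ \bv\in\bB}J(x;\bv)>0.
\]

\section{CAT with response revision}

\subsection{Setup}

Let $X_1,X_2,\ldots$ be the responses, both first answers and revisions, in the order in which they are given. After response $t$, the examinee either asks for a new item ($d_t=0$) or returns to an earlier item $i$ ($d_t=i$). No item may be revised more than $m-2$ times, and no category may be chosen twice on the same item. Let $\cF_t:=\sigma(X_1,d_1,\ldots,X_t,d_t)$, let $f_t$ be the number of items seen up to time $t$, and set
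\[
\tau_0:=0,\qquad \tau_n:=\min\{t\geq1: f_t=n,\ d_t=0\}.
\]
Thus, $\tau_n$ counts the responses in a test with $n$ items. It is a stopping time, and $n\leq\tau_n\leq(m-1)n$. An \textit{item selection strategy} is a $\bB$-valued sequence $(\bv_i)_{i\geq 1}$ in which $\bv_{i+1}$ is $\cF_{\tau_i}$-measurable. The sequence $(d_t)$ is the \textit{revision strategy}.

\subsection{Modeling assumptions}

Let $i_t$ be the item to which response $t$ belongs, and let $A_t$ be the set of its categories that were not chosen before time $t$. Then $i_t$, $\bv_{i_t}$ and $A_t$ are $\cF_{t-1}$-measurable. Our only assumption on the responses is that
\begin{equation}\label{model}
\Pro(X_t=k\mid\cF_{t-1})=p_k(\theta;\bv_{i_t},A_t),\qquad k\in A_t.
\end{equation}
This follows from the assumptions of \cite[Section 4.2]{wfc}. There, the probability of the first $t$ responses, given $d_1,\ldots,d_t$ and $\bv_1,\ldots,\bv_{f_t}$, is the product of the corresponding right-hand sides of \eqref{model}. Conditioning also on the first $t-1$ responses leaves the last factor, and the tower property gives \eqref{model}. The law of the decisions $d_t$ is left unspecified.

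\subsection{Adaptive ability estimation}

Set $\ell_t(x):=\log p_{X_t}(x;\bv_{i_t},A_t)$. After $n$ items, the partial log-likelihood, the score and the information are
\[
L_n(x):=\sum_{t=1}^{\tau_n}\ell_t(x),\qquad S_n:=L_n',\qquad I_n:=-L_n''.
\]
We index by items throughout, so our subscript $n$ is the subscript $\tau_n$ of \cite{wfc}. With $K:=(m-1)D^3$, Lemma \ref{lem} gives
\begin{equation}\label{bounds}
|S_n|,\ I_n,\ |I_n'|\leq Kn\ \text{ on }\bR,\qquad
I_n\geq nJ_\eps\ \text{ on }[\theta-\eps,\theta+\eps].
\end{equation}
For the lower bound, we keep the $n$ first answers and drop the revisions, whose information is nonnegative. In particular,
\begin{equation}\label{ratio}
\left|\frac{I_n(x)}{I_n(\theta)}-1\right|\leq\frac{K}{J_0}\,|x-\theta|,\qquad x\in\bR.
\end{equation}

Since $S_n$ is strictly decreasing, it has at most one root. The estimator $\hat\theta_n$ is this root when it exists, and an arbitrary $\cF_{\tau_n}$-measurable real value otherwise. The item selection strategy is \textit{information-maximizing} if
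\begin{equation}\label{select}
J(\hat\theta_i;\bv_{i+1})=J^*(\hat\theta_i),\qquad i\geq1.
\end{equation}

\subsection{Asymptotic analysis}

Both theorems will be deduced from the following property of the likelihood ratio
\[
\Lambda_n(u):=\exp\{L_n(\theta+u)-L_n(\theta)\}.
\]

\begin{proposition}\label{prop}
If $0\leq r\leq n$ and $u$ is a real $\cF_{\tau_r}$-measurable random variable, then
\[
\Exp\bigl[\Lambda_n(u)/\Lambda_r(u)\bigr]=1.
\]
In particular, $\Exp[\Lambda_n(u)]=1$ for every constant $u$.
\end{proposition}

\begin{proof}
The variable $u_t:=u\,\mathbf 1\{\tau_r<t\leq\tau_n\}$ is $\cF_{t-1}$-measurable, and
\[
\frac{\Lambda_n(u)}{\Lambda_r(u)}=\prod_{t=1}^{(m-1)n}\frac{p_{X_t}(\theta+u_t;\bv_{i_t},A_t)}{p_{X_t}(\theta;\bv_{i_t},A_t)}.
\]
Factor $t$ is $\cF_t$-measurable and, by \eqref{model}, its conditional mean given $\cF_{t-1}$ is $\sum_{k\in A_t}p_k(\theta+u_t;\bv_{i_t},A_t)=1$. Successive conditioning completes the proof.
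\end{proof}

We first expand $\log\Lambda_n(u)$ around $\theta+u$. This gives Theorem 4.1 of \cite{wfc}, together with a finite-sample bound.

\begin{thm}\label{LLN}
Let the item selection and revision strategies be arbitrary. For all $n\geq1$ and $\eps>0$,
\begin{equation}\label{tail}
\Pro\bigl(S_n\text{ has no root in }(\theta-\eps,\theta+\eps)\bigr)\leq2\exp(-nJ_\eps\,\eps^2/2).
\end{equation}
Moreover, $\Pro$-almost surely, the root exists for all large $n$, and
\[
\hat\theta_n\to\theta\qquad\text{and}\qquad I_n(\hat\theta_n)/I_n(\theta)\to1.
\]
\end{thm}

\begin{proof}
For $u=\pm\eps$, Taylor's formula around $\theta+u$ and \eqref{bounds} give
\[
\log\Lambda_n(u)\geq u\,S_n(\theta+u)+nJ_\eps\,\eps^2/2.
\]
Since $\Lambda_n(u)$ has mean one, Markov's inequality yields
\[
\Pro\bigl(u\,S_n(\theta+u)\geq0\bigr)\leq\exp(-nJ_\eps\,\eps^2/2).
\]
Outside these two events we have $S_n(\theta-\eps)>0>S_n(\theta+\eps)$, which proves \eqref{tail}. The Borel--Cantelli lemma, applied for each rational $\eps>0$, shows that almost surely the root eventually exists and $\hat\theta_n\to\theta$. The last claim follows from \eqref{ratio}.
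\end{proof}

We next expand $\log\Lambda_n(u)$ around $\theta$. This gives Theorem 4.2 of \cite{wfc}.

\begin{thm}\label{CLT}
Suppose that $I_n(\theta)/n$ has a limit in probability, which may be random. Then, in distribution,
\begin{equation}\label{clt1}
\sqrt{I_n(\hat\theta_n)}\,(\hat\theta_n-\theta)\to\cN(0,1).
\end{equation}
If the items satisfy \eqref{select} and $\tau_n-n=o_p(n)$, then the hypothesis holds with limit $J^*(\theta)$, and
\begin{equation}\label{clt2}
\sqrt n\,(\hat\theta_n-\theta)\to\cN\bigl(0,1/J^*(\theta)\bigr).
\end{equation}
\end{thm}

\begin{proof}
Set
\[
V_n:=I_n(\theta)/n\in[J_0,K],\qquad r:=\lfloor n^{1/3}\rfloor,\qquad Z_n:=S_n(\theta)/\sqrt{nV_r}.
\]
Since $V_n$ and $V_r$ have the same positive limit, $V_n/V_r\to1$ in probability. Fix $\lambda\in\bR$ and take $u:=\lambda/\sqrt{nV_r}$, which is $\cF_{\tau_r}$-measurable. Taylor's formula around $\theta$ and \eqref{bounds} give
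\[
\log\frac{\Lambda_n(u)}{\Lambda_r(u)}=\lambda Z_n-\frac{\lambda^2}{2}\frac{V_n}{V_r}+\delta_n,
\qquad|\delta_n|\leq Kn|u|^3+Kr|u|\leq Cn^{-1/6},
\]
where $C$ depends only on $\lambda$, $K$ and $J_0$. Therefore, Proposition \ref{prop} reads
\begin{equation}\label{mgf}
\Exp\bigl[e^{\lambda Z_n}Y_n\bigr]=e^{\lambda^2/2},\qquad\text{where}\quad
Y_n:=\exp\Bigl\{\frac{\lambda^2}{2}\Bigl(1-\frac{V_n}{V_r}\Bigr)+\delta_n\Bigr\}.
\end{equation}
The $Y_n$'s lie between two positive constants and tend to $1$ in probability, hence in mean square. Their lower bound and \eqref{mgf} show that $\sup_n\Exp[e^{\lambda Z_n}]<\infty$. As $\lambda$ was arbitrary, this also holds for $2\lambda$, and by the Cauchy--Schwarz inequality
\[
\bigl|\Exp[e^{\lambda Z_n}]-e^{\lambda^2/2}\bigr|^2
=\bigl|\Exp[e^{\lambda Z_n}(1-Y_n)]\bigr|^2
\leq\Exp[e^{2\lambda Z_n}]\;\Exp[(1-Y_n)^2]\to0.
\]
By the continuity theorem, $Z_n\to\cN(0,1)$.

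With probability tending to one, $\hat\theta_n$ is the root of $S_n$. In that case $S_n(\theta)=I_n(\tilde\theta_n)(\hat\theta_n-\theta)$ for some $\tilde\theta_n$ between $\theta$ and $\hat\theta_n$, so that
\[
\sqrt{I_n(\hat\theta_n)}\,(\hat\theta_n-\theta)=Z_n\,\frac{\sqrt{nV_r\;I_n(\hat\theta_n)}}{I_n(\tilde\theta_n)}.
\]
After division by $I_n(\theta)$, each of $nV_r$, $I_n(\hat\theta_n)$ and $I_n(\tilde\theta_n)$ tends to $1$ in probability, the last two by \eqref{ratio} and Theorem \ref{LLN}. Slutsky's theorem gives \eqref{clt1}.

Finally, assume \eqref{select} and $\tau_n-n=o_p(n)$. By Lemma \ref{lem}, every $J(\cdot\,;\bv)$ is $K$-Lipschitz, and hence so is $J^*$. Since $J^*$ and $J(\cdot\,;\bv_{i+1})$ agree at $\hat\theta_i$,
\begin{equation}\label{loss}
0\leq J^*(\theta)-J(\theta;\bv_{i+1})\leq2K|\hat\theta_i-\theta|.
\end{equation}
By Theorem \ref{LLN}, the average $n^{-1}\sum_{i=1}^nJ(\theta;\bv_i)$ therefore tends to $J^*(\theta)$ almost surely. It differs from $V_n$ only by the contribution of the revisions, which is at most $K(\tau_n-n)/n$. Thus $V_n$, and with it $I_n(\hat\theta_n)/n$, tends to $J^*(\theta)$ in probability, and \eqref{clt2} follows from \eqref{clt1}.
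\end{proof}

The standard CAT is the special case $d_t\equiv0$, $\tau_n=n$, for any $m\geq2$. Hence, Theorems 3.1 and 3.2 of \cite{wfc} have been proved as well.

Random limits do occur under simple revision strategies. For example, let $m=3$ and let $\bB$ consist of one item with distinct $a_k$'s. Suppose that the examinee, depending on the very first answer, either revises every item immediately or never revises. Then $I_n(\theta)/n$ tends to $J^*(\theta)$ in the second case and to a strictly larger constant in the first.

\section{Conclusions}

We have derived the limit theory of CAT with response revision from the deterministic bounds \eqref{bounds} and one identity. Three parts of the proof in \cite{wfc} have become unnecessary.

The first is the martingale analysis of the score: the computation of its predictable variation, optional sampling, the martingale strong law and the martingale central limit theorem. These are replaced by Proposition \ref{prop}, which says only that response probabilities sum to one, and by the inequalities of Markov and Cauchy--Schwarz.

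The second is the proof that the estimates stay bounded, which is the main step in the original consistency argument and requires the behavior of the model at infinite ability, uniformly over $\bB$. We evaluate the score only at $\theta\pm\eps$, and this also proves that its root eventually exists.

The third is the repeated use of the Maximum Theorem, separately for first answers and for each possible history of revisions. A revision is a nominal response with fewer categories, so Lemma \ref{lem} covers all responses at once.

The shorter proof also gives somewhat more. The bound \eqref{tail} holds for every test length, with a constant that does not depend on the item selection or the revision strategy. Furthermore, the argument in \cite{wfc} treats a constant limit of $I_n(\theta)/n$, and a random limit would call for a stable version of the martingale central limit theorem \cite{hh}. Here, both cases are handled by the same computation.

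\end{document}
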